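\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\pp}{\mathbf P}
\newcommand{\M}{\mathbf M}
\newcommand{\NN}{\mathbf N}
\newcommand{\HL}{\mathrm{HL}(S,\V^\otimes)}
\newcommand{\HLM}{\mathrm{HL}(S,\V^\otimes,\M)}
\newcommand{\typ}{\mathrm{typ}}
\newcommand{\trans}{\mathrm{trans}}

\title{A short proof of the all-or-nothing theorem\\ for mixed Hodge loci}
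\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an admissible, graded-polarized, integral variation of mixed Hodge structures. Khelifa proved that its transverse Hodge locus of any given type is either empty or Zariski-dense. In particular, one typical special subvariety makes the Hodge locus Zariski-dense. We give a short proof. Since the generic Mumford--Tate group is unirational over $\Q$, the period domain carries a local holomorphic map to $\C^c$ whose fibres over $\Q^c$ are pieces of rational translates of a given subdomain. The theorem then follows from the open mapping theorem and an elementary lemma on rational values of holomorphic maps.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $S$ is a smooth irreducible quasi-projective variety over $\C$, and $\V$ is an integral variation of mixed Hodge structures on $S$, assumed admissible and graded-polarized. The Hodge locus $\HL$ consists of the points where the Mumford--Tate group of $\V$ is smaller than the generic one. By Brosnan--Pearlstein--Schnell \cite{bps}, it is a union of countably many strict algebraic subvarieties, the special subvarieties.

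\subsection*{The all-or-nothing property}

Klingler \cite{kl} proposed to view special subvarieties as intersections in a period space, and to call them typical or atypical according to their dimension. For pure variations, Baldi--Klingler--Ullmo \cite[Thm.~3.9]{bku} showed that one typical special subvariety makes $\HL$ dense for the euclidean topology. Numerical criteria for such density were then given in \cite{es,ku}. Euclidean density can fail for mixed variations, and Khelifa proved the following substitute.

\begin{theorem}[{\cite[Thm.~1.4]{kh}}]\label{typ}
If $\HL_\typ\neq\emptyset$, then $\HL$ is Zariski-dense in $S$.
\end{theorem}

It comes from a finer statement, which needs some notation. Let $(\pp,D)$ be the generic mixed Hodge datum of $\V$. As in \cite{kh}, we pass to a finite \'etale cover of $S$ so that the monodromy lies in a neat arithmetic group $\Gamma\subset\pp(\Q)^+$. Let $\pi:D\to\Gamma\backslash D$ be the quotient map and $\Phi:S\to\Gamma\backslash D$ the period map. Given a strict mixed Hodge subdatum $(\M,D_\M)$, put
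\[
r=\dim\Phi(S),\qquad c=\dim D-\dim D_\M .
\]
The expected dimension of $\Phi(S)\cap\pi(D_\M)$ is then $r-c$.

\begin{definition}[{\cite[Def.~1.7, Sect.~4.4]{kh}}]\label{def}
An irreducible component $Z$ of $\Phi^{-1}(\pi(D_\M))$ is \emph{$(\M,D_\M)$-transverse} if $\Phi(Z)$ has dimension $r-c$ and contains a smooth point of $\Phi(S)$ at which $\Phi(S)\cap\pi(D_\M)$ also has dimension $r-c$. We write $\HLM_\trans$ for the union, over $g\in\pp(\Q)^+$, of the $(g\M g^{-1},gD_\M)$-transverse subvarieties. A special subvariety is \emph{typical} if it is transverse for its own generic datum, and $\HL_\typ$ is the union of the typical ones.
\end{definition}

\begin{theorem}[{\cite[Thm.~1.8 and Thm.~8.1]{kh}}]\label{main}
For every strict mixed Hodge subdatum $(\M,D_\M)$ of $(\pp,D)$, the locus $\HLM_\trans$ is either empty or Zariski-dense in $S$.
\end{theorem}

\begin{remark}\label{conv}
We use the notion of transversality that is used in the proofs of \cite{kh}. Two points deserve mention.
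\begin{itemize}
\item[(a)] In \cite[Sect.~4.4 and 8.1]{kh}, $\Phi(Z)$ is taken to be a component of $\Phi(S)\cap\pi(D_\M)$, so only the condition on $\dim\Phi(Z)$ is displayed there. We have also written out the condition on the intersection, because Theorem~\ref{main} is false without it (Example~\ref{blowup}).
\item[(b)] In \cite[Sect.~2.5 and 8.1]{kh}, $\pi(D_\M)$ is treated as a manifold, and intersections are computed in $D$ with one translate of $D_\M$ at a time. Where $\pi(D_\M)$ crosses itself, this means taking its branches separately: $Z$ is the image of a component of $S\times_{\Gamma\backslash D}D_\M$, and the dimension of the intersection is measured on the corresponding branch. We do the same. The choice has no effect on Theorem~\ref{typ}.
\end{itemize}
\end{remark}

The purpose of this note is to give a simpler proof of Theorems~\ref{typ} and~\ref{main}. The likeliness and emptiness criteria of \cite{kh} are separate results, which we do not revisit.

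\subsection*{The method and earlier work}

The usual approach is to find a differentially transverse intersection, deform it under $\pp(\R)^+$, and approximate real elements by rational ones. It goes back to Green's density criterion (see \cite{chm}), Colombo--Pirola \cite{cp} and Chai \cite{chai}, and is followed in \cite{bku,kh}. In \cite{kh}, differential transversality is obtained from the definability of period maps, cell decomposition and Sard's theorem. It is then propagated by a stability theorem. Finally the Zariski closure of $\HLM_\trans$ is identified by a tangent space computation, using generic flatness and the algebraicity of period images \cite{bbt}.

We instead choose a family of translates $g_tD_\M$ with exactly $c$ parameters, where $t\mapsto g_t$ is a rational map defined over $\Q$. These translates foliate an open subset of $D$, so $t$ becomes a holomorphic function there, and hence on an open subset of $S$. It remains to see that this function takes a value in $\Q^c$ outside any given strict subvariety. No intersection has to be deformed, and no o-minimality or algebraicity theorem is needed.

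Two ideas are retained from \cite{kh}: real translates suffice for Zariski density because $\pp(\R)$ is a real form of $\pp(\C)$, and tangencies are avoided by a Sard argument. The second is credited there to discussions with Gabber and Urbanik. Unirationality has also been used in this subject by Baldi--Binyamini--Daw--Urbanik, who combine it with o-minimality to bound from below the number of intersections with Hecke translates in $\mathcal A_g$ (see \cite[Sect.~1.3]{bbdu}).

\subsection*{Organization of the paper}

Sect.~\ref{lemmas} contains two lemmas, and Sect.~\ref{proof} deduces both theorems from them. Sect.~\ref{complements} is not used in these proofs. It gives the example announced in Remark~\ref{conv}(a), and settles a question that \cite{kh} does not consider, namely what happens if branches are not separated.

\subsection*{Conventions and notations}

We do not distinguish $S$ from its analytification. Manifolds are second countable. For irreducible $Z\subset S$, the number $\dim\Phi(Z)$ is the generic rank of $\Phi|_Z$. A smooth point of $\Phi(S)$ is a point near which $\Phi(S)$ is a complex submanifold, necessarily of dimension $r$. We write $\pp(\R)^+$ for the identity component of $\pp(\R)$, and $\pp(\Q)^+=\pp(\Q)\cap\pp(\R)^+$.

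\section{Rational translates as fibres}\label{lemmas}

\subsection{Recollections}

We need only the basic description of mixed Hodge data \cite{pink,kl}. The group $\pp$ is a connected linear algebraic group over $\Q$. The domain $D$ is a $\pp(\R)^+$-stable open subset of a $\pp(\C)$-homogeneous variety $\check D$, the subdomain $D_\M$ is a closed complex submanifold of $D$, and $\pi$ is a local biholomorphism. We also use two textbook theorems.

\begin{itemize}
\item \emph{Unirationality} \cite[Thm.~18.2]{borel}. A connected linear algebraic group over $\Q$ is the target of a dominant rational map, defined over $\Q$, from an affine space.
\item \emph{The open mapping theorem} \cite[Chap.~V, \S6]{loj}. Let $Y$ be a complex manifold of dimension $r$ and $f:Y\to\C^c$ a holomorphic map. If $f^{-1}(0)$ has dimension $r-c$ at one of its points, then $f(Y)$ contains a neighbourhood of $0$.
\end{itemize}

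\subsection{A local foliation by translates}

\begin{lemma}\label{fol}
Let $z\in D_\M$. There are an open neighbourhood $U$ of $z$ in $D$ and a holomorphic map $\tau:U\to\C^c$ with $\tau(z)=0$ and the following property. For each $t\in\Q^c\cap\tau(U)$, the fibre $\tau^{-1}(t)$ is an open subset of $g_tD_\M$ for some $g_t\in\pp(\Q)^+$, with $g_0=1$.
\end{lemma}

\begin{proof}
Let $\rho:\mathbb A^m\dashrightarrow\pp$ be a dominant rational map over $\Q$. It is regular and submersive on a dense Zariski-open set, which contains some $a\in\Q^m$. After replacing $\rho$ by $u\mapsto\rho(a)^{-1}\rho(a+u)$, we may assume that $a=0$ and $\rho(0)=1$.

Since $\pp(\C)$ is transitive on $\check D$, the map $u\mapsto\rho(u)z$ is a submersion at $0$. Hence $c$ of its partial derivatives at $0$ form a basis of $T_zD/T_zD_\M$. Let $t\mapsto g_t$ be the restriction of $\rho$ to the corresponding coordinate subspace $\C^c$. By the inverse function theorem,
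\[
(t,w)\longmapsto g_tw
\]
maps $B\times\Omega$ biholomorphically onto an open set $U\subset D$, for a small ball $B\subset\C^c$ centred at $0$ and a small open neighbourhood $\Omega$ of $z$ in $D_\M$. Define $\tau(g_tw)=t$, so that $\tau^{-1}(t)=g_t\Omega$.

Because $\rho$ is defined over $\Q$, the element $g_t$ is real when $t$ is real and rational when $t$ is rational. As $B\cap\R^c$ is connected and $g_0=1$, we get $g_t\in\pp(\Q)^+$ for all $t\in B\cap\Q^c$.
\end{proof}

\subsection{Rational values of holomorphic maps}

\begin{lemma}\label{val}
Let $X$ be a complex manifold, $E\subset X$ a nowhere dense closed analytic subset, and $h:X\to\C^c$ a holomorphic map whose image contains a neighbourhood of $0$. Then there is a point $s\in X-E$ such that $h(s)\in\Q^c$ and $h$ is a submersion at $s$.
\end{lemma}

\begin{proof}
We first recall the holomorphic form of Sard's theorem. A locally closed analytic subset $A\subset X$ is a countable union of complex submanifolds on each of which $h$ has constant rank. Indeed, in each connected component of the smooth locus of $A$, take the open set where the restriction of $h$ has maximal rank. What remains is a countable union of locally closed analytic sets of smaller dimension, and we conclude by induction. Apply this to the critical set of $h$. By the constant rank theorem, the critical values lie in countably many complex submanifolds of $\C^c$ of dimension less than $c$.

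A non-zero holomorphic function on a ball in $\C^c$ vanishes only on a Lebesgue-null subset of $\R^c$. So each of these submanifolds meets $\R^c$ in a null set. Since $h(X)\cap\R^c$ has positive measure, $h$ is a submersion at some point $x$ with $h(x)\in\R^c$.

Complete $h$ to coordinates $(h,w)$ on a polydisc centred at $x$, small enough that some non-zero holomorphic function $f$ on it vanishes along $E$. If $f$ vanished wherever $h\in\Q^c$, it would vanish wherever $h\in\R^c$ by continuity, and hence identically. So the polydisc contains a point $s$ with $h(s)\in\Q^c$ and $f(s)\neq0$.
\end{proof}

\section{The transverse Hodge locus of a given type}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume $\HLM_\trans\neq\emptyset$ and let $S'\subsetneq S$ be Zariski-closed. We look for a point of $\HLM_\trans$ outside $S'$.

Replacing $(\M,D_\M)$ by a $\pp(\Q)^+$-conjugate does not change $\HLM_\trans$. So we may assume that there is a point $z\in D_\M$ at which $\pi^{-1}(\Phi(S))$ is smooth and meets $D_\M$ in dimension $r-c$. Take $U$ and $\tau$ from Lemma~\ref{fol}. Shrink $U$ so that $\pi|_U$ is injective and $Y=U\cap\pi^{-1}(\Phi(S))$ is a manifold of dimension $r$. Put $X=\Phi^{-1}(\pi(U))$ and consider
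\[
h:X\xrightarrow{\ \varphi\ }Y\xrightarrow{\ \tau\ }\C^c,
\qquad\text{where }\varphi=(\pi|_U)^{-1}\circ\Phi .
\]
The map $\varphi$ is surjective by construction, and the zero fibre of $\tau|_Y$ has dimension $r-c$ at $z$. By the open mapping theorem, $h(X)=\tau(Y)$ contains a neighbourhood of $0$.

Let $E\subset X$ be the union of $S'\cap X$ and the locus where $d\Phi$ has rank less than $r$. It is a closed analytic subset, and it is nowhere dense because $S$ is connected. Lemma~\ref{val} gives a point $s\in X-E$ at which $h$ is a submersion and $t=h(s)$ is rational.

Since $s\notin E$, the map $\varphi:X\to Y$ is a submersion at $s$. Since $h$ is a submersion at $s$, so is $\tau|_Y$ at $\varphi(s)$. Near $\varphi(s)$ we have $g_tD_\M=\tau^{-1}(t)$, so $Y\cap g_tD_\M$ is smooth of dimension $r-c$ there. Its preimage under $\varphi$ is smooth near $s$ and maps to it submersively. The irreducible component through $s$ that it defines is therefore $(g_t\M g_t^{-1},g_tD_\M)$-transverse. Thus $s\in\HLM_\trans-S'$.
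\end{proof}

\begin{proof}[Proof of Theorem~\ref{typ}]
Let $(\M,D_\M)$ be the generic datum of a typical special subvariety. Then $\HLM_\trans$ is non-empty, hence Zariski-dense by Theorem~\ref{main}. It is contained in $\HL$, because for $g\in\pp(\Q)^+$ the points of $gD_\M$ have Mumford--Tate group inside $g\M g^{-1}\subsetneq\pp$.
\end{proof}

\section{Complements on the notion of transversality}\label{complements}

\subsection{A unipotent example}

\begin{example}\label{blowup}
View $(\C^\times)^3$ as the space of extensions of $\Z(0)$ by $\Z(1)^3$. Its Hodge subvarieties are the torsion cosets. The smooth surface $T=\{x_1+x_2=2\}$ lies in no strict torsion coset. Let $\Phi:S\to T$ be the blow-up of the point $(1,1,2)$, with the pulled-back variation. Choose $(\M,D_\M)$ with $\pi(D_\M)=\{(1,1)\}\times\C^\times$, so that $r=c=2$.

The exceptional curve $Z$ is a component of $\Phi^{-1}(\pi(D_\M))$. Its image is a smooth point of $\Phi(S)=T$, so $\dim\Phi(Z)=r-c$. The rational translates of $\pi(D_\M)$ are the curves $\{(\zeta_1,\zeta_2)\}\times\C^\times$ with $\zeta_1,\zeta_2$ roots of unity. Only the one with $\zeta_1=\zeta_2=1$ meets $T$, so their preimages are not Zariski-dense in $S$. Definition~\ref{def} excludes $Z$ because $T\cap\pi(D_\M)$ is a curve.
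\end{example}

\subsection{Hodge subvarieties that cross themselves}

If branches are not separated, the component found in Sect.~\ref{proof} could a priori lie inside a larger one coming from another branch of $\pi(g_tD_\M)$. We show that this can be avoided.

We use the following consequence of Andr\'e's normality theorem \cite[Thm.~1]{andre} and of the Ax--Schanuel theorem of Gao--Klingler and Chiu (see \cite[Thm.~1.1 and the paragraph after it]{gk}, and \cite{chiu}). Let $\varphi:X_0\to D$ be a local lift of $\Phi$. Let $W\subset X_0$ be an irreducible analytic subset containing a Hodge generic point, with Zariski closure $\overline W\subset S$. Then the algebraic monodromy group $\NN$ of $\overline W$ is a normal $\Q$-subgroup of $\pp$, and $\varphi$ maps a branch of $\overline W$ containing $W$ into an $\NN(\C)$-orbit $F\subset\check D$. Moreover, every algebraic subvariety $F'\subset F$ containing $\varphi(W)$ satisfies
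\begin{equation}\label{as}
\dim\overline W-\dim W\geqslant\dim F-\dim F'.
\end{equation}
The way we use this inequality is modelled on \cite{es,ku} and \cite[Sect.~7]{kh}.

\begin{proposition}
Theorem~\ref{main} remains true if Definition~\ref{def} is applied to the whole analytic sets $\pi(gD_\M)$, without separating their branches.
\end{proposition}

\begin{proof}
The hypothesis still provides a point $z$ as in Sect.~\ref{proof}, so we may keep the notation of that proof. Let $X_0\subset X-E$ be a small polydisc with coordinates $(h,w)$, centred at the point found there, such that $\varphi$ extends past its closure. At the centre, $\varphi$ is differentially transverse to a translate of $D_\M$. Let $A$ be the set of $x\in X_0$ such that, for some $g\in\pp(\R)^+$, the set $\varphi^{-1}(gD_\M)$ contains $x$ and has codimension less than $c$ at $x$.

\smallskip
\noindent\emph{Step 1: $A$ lies in a countable union of strict analytic subsets of $X_0$.}
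For a connected normal $\Q$-subgroup $\NN$ of $\pp$, let $q_\NN$ be the quotient map from $\check D$ to the homogeneous space $\NN(\C)\backslash\check D$. Let $\check D_\M$ be the $\M(\C)$-orbit in which $D_\M$ is open, and let $c_\NN$ be the codimension of $q_\NN(\check D_\M)$. By transversality, $q_\NN\circ\varphi$ has rank at least $c_\NN$ at the centre of $X_0$, hence outside a strict analytic subset. There are countably many $\NN$. So, outside countably many strict analytic subsets, a point $x$ is Hodge generic and satisfies all these rank inequalities.

Let $W$ be a component of some $\varphi^{-1}(gD_\M)$ through such a point $x$, and take $\NN$ and $F$ as above. The rank inequality at $x$ shows that $\overline W$ has codimension at least $c_\NN$ in $S$. By homogeneity, $F'=F\cap g\check D_\M$ has codimension $c-c_\NN$ in $F$. By \eqref{as}, $W$ has codimension at least $c$ in $X_0$. Thus $x\notin A$.

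\smallskip
\noindent\emph{Step 2: Choice of the point.}
Put $R=X_0\cap h^{-1}(\R^c)$. As in Lemma~\ref{val}, strict analytic subsets meet $R$ in null sets, so $A\cap R$ is null in $R$. The set $A$ is definable in $\R_{\mathrm{an}}$, since $D_\M$ is semi-algebraic and local dimension is definable in families. A definable set with empty interior is nowhere dense; see \cite[Chap.~4]{vdd} for both facts on definable sets. Hence there is $s\in R-A$ with $t=h(s)\in\Q^c$.

On $X_0$, the set $\Phi^{-1}(\pi(g_tD_\M))$ is the union of the countably many $\varphi^{-1}(\gamma g_tD_\M)$ with $\gamma\in\Gamma$. Each of its components through $s$ lies in one of these, and so has codimension at least $c$. The germ of $h^{-1}(t)$ at $s$ is therefore open in a component. As $\varphi:X_0\to Y$ is a submersion, the image of that component has dimension $r-c$, and so does $\Phi(S)\cap\pi(g_tD_\M)$ at $\Phi(s)$. This component is transverse and contains $s\notin S'$.
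\end{proof}

\end{document}
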